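\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}

\begin{document}

\begin{abstract}
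We study radial solutions of systems of $m$ wave equations in dimension $1+3$ whose nonlinearity is homogeneous of degree $5$. Duyckaerts and Roy proved a continuous in time resolution into stationary solutions for potential nonlinearities, under two conditions on the energies of these solutions.

We show that the resolution holds as soon as the set of stationary solutions modulo scaling has compact connected components. No potential and no condition on the energies are needed. Our condition is also necessary if $m\leq 4$, or if the nonlinearity is $C^{m-2}$ outside the origin, and this regularity is optimal. For the quintic equation on symmetric matrices, we construct a solution whose bubbles collide infinitely often. We also prove that, at most times, all the bubbles of a solution are approximated by a single solution of the stationary equation. This rules out multi-bubbles for a large class of systems.
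\end{abstract}

\title[A criterion for soliton resolution]{A sharp criterion for soliton resolution in radial energy-critical wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main results}

We consider radial solutions $u:I\times\RR^3\to\RR^m$ of
\begin{equation}\label{NLW}
\partial_{tt}u-\triangle u=f(u),\qquad \vec u=(u,\partial_tu)\in C^0(I,\HH),\quad u\in L^5_{loc}(I,L^{10}),
\end{equation}
where $\HH=\Hb\times L^2_{rad}$ and $\Hb=\dot H^1_{rad}(\RR^3,\RR^m)$. Throughout the paper we assume
\begin{equation}\label{A0}\tag{A0}
f\in C^2(\RR^m,\RR^m),\qquad f(\lambda u)=\lambda^5f(u)\quad\text{for }\lambda>0.
\end{equation}
When this is explicitly said, we also assume
\begin{equation}\label{A1}\tag{A1}
f=\nabla F,\quad\text{with }F\in C^3(\RR^m,\RR)\text{ homogeneous of degree }6.
\end{equation}
In this case the energy $E(\vec u)=\frac12\|\vec u\|_{\HH}^2-\int F(u)$ is conserved. We write $\varphi_{(\lambda)}=\lambda^{-1/2}\varphi(\cdot/\lambda)$ and
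$$\ZZZ=\{Q\in\Hb\setminus\{0\}:\ -\triangle Q=f(Q)\},\qquad \Sigma=\{Q\in\ZZZ:\ |Q(0)|=1\}.$$
Elements of $\ZZZ$ are continuous and nonzero at the origin, so $\Sigma$ is the set of stationary solutions modulo scaling. It carries the strong topology of $\Hb$.

Let $T_+$ be the maximal time of existence of $u$. We call $u$ \emph{admissible} if $\liminf_{t\to T_+}\|\vec u(t)\|_{\HH}<\infty$. Under \eqref{A1}, all global solutions are bounded, hence admissible \cite[Proposition 1.3]{DR}. We set $\ell(t)=t$ if $T_+=\infty$, and $\ell(t)=T_+-t$ otherwise. A \emph{radiation term} $\vec v(t)$ is a finite energy radial free wave if $T_+=\infty$, and a fixed element of $\HH$ otherwise.

\subsection{Known results}
Our starting point is the sequential resolution of Duyckaerts and Roy \cite[Theorem 1.2]{DR}.

\begin{extthm}\label{T:DR}
For every admissible solution $u$ there is a radiation term $\vec v$ with the following property. Every sequence $t_n\to T_+$ along which $\vec u$ is bounded in $\HH$ has a subsequence such that
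\begin{equation}\label{seq}
\vec u(t_n)=\vec v(t_n)+\sum_{j=1}^J\big((Q_j)_{(\lambda_{j,n})},0\big)+o(1)\quad\text{in }\HH,
\end{equation}
for some $J\geq0$, $Q_j\in\Sigma$ and $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll\ell(t_n)$.
\end{extthm}

The number $J$ and the \emph{profiles} $Q_j$ may depend on the sequence. We ask when one expansion is valid for all times.

\begin{definition}\label{D:res}
A solution $u$ \emph{resolves} if there are a radiation term $\vec v$, an integer $J\geq0$, a compact set $K\subset\Sigma$, maps $Q_j:[t_0,T_+)\to K$ and continuous positive functions $\lambda_j$ such that, as $t\to T_+$, one has $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll\ell(t)$ and
\begin{equation}\label{res}
\vec u(t)=\vec v(t)+\sum_{j=1}^J\big(Q_j(t)_{(\lambda_j(t))},0\big)+o(1)\quad\text{in }\HH.
\end{equation}
\end{definition}

If $m=1$ and $f(u)=u^5$, then $\Sigma=\{\pm W\}$, where $W=(1+|x|^2/3)^{-1/2}$. In this case Duyckaerts, Kenig and Merle \cite{DKM} proved that all admissible solutions resolve, and Shen \cite{Sh} proved that $J\leq1$. For systems, the resolution is obtained in \cite[Theorem 1.7]{DR} under \eqref{A1} and two more assumptions:
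\begin{itemize}
\item[(A2)] the set $E(\ZZZ)$ of energies of stationary solutions is finite;
\item[(A3)] no element of $E(\ZZZ)$ is a sum of two or more elements of $E(\ZZZ)$.
\end{itemize}
These assumptions imply that $\Sigma$ is compact \cite[Proposition 7.1]{DR}.

\subsection{Resolution for all times}
We replace \eqref{A1}, (A2) and (A3) by the single condition
\begin{equation}\label{C}\tag{C}
\text{every connected component of $\Sigma$ is compact.}
\end{equation}
For the converse we use the regularity assumption
\begin{equation}\label{R}\tag{R}
f\in C^k(\RR^m\setminus\{0\}),\qquad k=\max(2,m-2),
\end{equation}
which is contained in \eqref{A0} when $m\leq4$. A \emph{continuum} is a nonempty compact connected set.

\begin{thm}\label{T:main}
Assume \eqref{A0}.
\begin{enumerate}
\item[(a)] If \eqref{C} holds, every admissible solution resolves. The limit points of each $Q_j(t)$ form a continuum.
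\item[(b)] If \eqref{R} holds and \eqref{C} fails, there are admissible solutions that do not resolve, both with $T_+=\infty$ and with $T_+<\infty$.
\item[(c)] For each $m\geq5$ there is $f\in C^{m-3}(\RR^m\setminus\{0\})$ satisfying \eqref{A1} such that \eqref{C} fails and every admissible solution resolves.
\end{enumerate}
\end{thm}

Thus \eqref{C} is necessary and sufficient for all systems of at most four equations, and for all nonlinearities that are smooth outside the origin. When \eqref{R} fails, \eqref{C} remains sufficient, but we have no necessary and sufficient condition.

\begin{rem}\label{R:cont}
In \cite[Theorem 1.7]{DR} the maps $Q_j$ are also stated to be continuous. They are constructed there as nearest points, which does not give this property. We show in \S\ref{sub:cont} that continuity can fail under \eqref{A1}, (A2) and (A3), and so we have left it out of Definition \ref{D:res}. In Theorem \ref{T:main}(a) the $Q_j$ can be chosen continuous if $\Sigma$ is locally path connected.
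\end{rem}

Part (b) comes from the next theorem. It shows in particular that every continuum of $\Sigma$ is the limit set of a bubble.

\begin{thm}\label{T:real}
Assume \eqref{R}, and let $\CCC_1\subset\CCC_2\subset\cdots$ be continua in $\Sigma$. There are a global solution and a finite time blow-up solution such that
$$\vec u(t)=\vec v(t)+\big(Q(t)_{(\lambda(t))},0\big)+o(1)\quad\text{in }\HH,\qquad \lambda(t)\ll\ell(t),$$
where $\vec v$ is a radiation term, $Q(t)\in\bigcup_n\CCC_n$, and the set of limit points of $Q(t)$ is the closure of $\bigcup_n\CCC_n$.
\end{thm}

One could hope to save the resolution by giving up the compactness of $K$. This fails for a very simple polynomial potential. Take $\RR^3$ to be the space of real symmetric $2\times2$ matrices, with $|u|^2=\tr u^2$, and let $F(u)=\frac16\tr u^6$, so that $f(u)=u^5$.

\begin{thm}\label{T:matrix}
This system satisfies \eqref{A1} and \emph{(A2)}. It has a global solution $u$, with radiation term $\vec v$, such that
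$$(\vec u-\vec v)(t_n)=(W\,\mathrm{Id},0)+o(1),\qquad(\vec u-\vec v)(t_n')=\big((W_{(\lambda_n)}+W)P_1,0\big)+o(1)$$
for some $t_n,t_n'\to\infty$, $\lambda_n\to0$ and a rank one orthogonal projection $P_1$. There is no fixed $J$ for which $(\vec u-\vec v)(t)=\sum_{j=1}^J(Q_j(t),0)+o(1)$ as $t\to\infty$, with $Q_j(t)\in\ZZZ$ and $\int|\nabla Q_i(t)||\nabla Q_j(t)|\to0$ for $i\neq j$.
\end{thm}

\subsection{The number of bubbles}
Our next result needs no assumption on $\Sigma$. Let $U_a$ be the maximal regular radial solution of $-\triangle U=f(U)$ with $U(0)=a$. It need not be global or of finite energy. Let $\|\varphi\|_{[R]}^2=\int_0^R|\partial_r(r\varphi)|^2dr$.

\begin{thm}\label{T:one}
Let $u$ be a solution which is bounded in $\HH$ as $t\to T_+$. There are a set of times $\TTT$ and vectors $a(t)\in\RR^m$ such that
$$\lim_{t\to T_+,\ t\in\TTT}\|u(t)-U_{a(t)}\|_{[\ell(t)/16]}=0.$$
The set $\TTT$ has density one: $|\{t\notin\TTT: L\leq\ell(t)\leq2L\}|=o(L)$ as $L\to\infty$ if $T_+=\infty$, and as $L\to0$ if $T_+<\infty$.
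\end{thm}

\begin{corol}\label{C:one}
Every admissible solution resolves with $J\leq1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $f(u)=|u|^4u$;
\item[(ii)] \eqref{A1} holds and $\{F>0\}$ contains no pair of orthogonal vectors.
\end{enumerate}
\end{corol}

Case (i) sharpens \cite[Theorem 1.11]{DR}, where $J$ is arbitrary. Case (ii) puts no restriction on the energies. For $m=1$ it gives a short proof of Shen's theorem.

\subsection{Examples}
For the decoupled system $f(u)=(u_1^5,u_2^5)$, the states $(W_{(\lambda)},W)$, $\lambda>0$, give a noncompact component of $\Sigma$, so \eqref{C} fails.

The nonlinearity $f(u)=(u_1^5,c\,u_1^4u_2)$ has no potential if $c\neq0$. If $-\triangle Y=cW^4Y$ has no nonzero radial $\dot H^1$ solution, then $\Sigma=\{(\pm W,0)\}$, and all admissible solutions resolve. Otherwise $\Sigma$ consists of two unbounded curves, and some admissible solutions do not resolve.

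Admissibility cannot be omitted in the absence of \eqref{A1}. Take $c=5$, and let $Y$ be the radial eigenfunction of $-\triangle-5W^4$ with negative eigenvalue $-\sigma^2$. Then $(W,e^{\sigma t}Y)$ is a global solution whose norm tends to infinity. This answers the question in \cite[Remark 1.4]{DR} negatively.

\subsection{Comments on the proofs}
Theorem \ref{T:main}(a) follows from Theorem \ref{T:DR} by an intermediate value argument, as in \cite{DKM,DR}. The new point is to start from an expansion with the least number of bubbles, which makes the energies irrelevant.

For the other results we view the equation for $ru$ as an evolution in $r$, a classical device for one-dimensional waves. The unstable modes of the stationary solutions then play no role, and no spectral assumption is needed. To move along a continuum that may contain no arc, we use a Morse--Sard argument \cite{Mo}, like the one used by Fathi, Figalli and Rifford \cite{FFR} for the Ma\~n\'e semi-distance. In Theorem \ref{T:one} the good times are selected by a maximal function. The idea that several bubbles would force the radiation to concentrate at all times, against the maximal inequality, is due to Shen \cite{Sh}.

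Bubbles with several limit profiles were constructed by Engelstein and Mendelson \cite{EM} for wave maps, and by Chen, Holmer and Shen \cite{CHS1} for the nonradial scalar quintic equation. For the latter equation, \cite{CHS2} shows that resolution within fixed conformal orbits is equivalent to the isolation of these orbits, by realizing short analytic arcs of stationary states. This is the closest analogue of Theorem \ref{T:main} that we know. Here the profiles are allowed to move, and the obstruction is a loss of compactness, such as the splitting of one bubble into two.

\subsection{Outline of the paper}
Section \ref{S:prelim} contains preliminaries. Theorem \ref{T:main}(a) is proved in Section \ref{S:suff}. Section \ref{S:side} gives a general construction of solutions, which is used in Section \ref{S:nec} to prove Theorems \ref{T:real}, \ref{T:main}(b) and \ref{T:matrix}. Theorem \ref{T:one} and Corollary \ref{C:one} are proved in Section \ref{S:one}. Section \ref{S:ex} contains the examples for Theorem \ref{T:main}(c) and Remark \ref{R:cont}.

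\section{Notations and preliminaries}\label{S:prelim}

\subsection{Notations}
We write $r=|x|$ and $\|\varphi\|=\|\nabla\varphi\|_{L^2}$. Integration by parts gives
$$4\pi\|\varphi\|_{[R]}^2=\int_{|x|<R}|\nabla\varphi|^2+4\pi R|\varphi(R)|^2.$$
Also $\|\varphi\|^2=4\pi\|\varphi\|_{[\infty]}^2$, and $r^{1/2}|\varphi(r)|\leq\|\varphi\|_{[R]}$ for $r\leq R$. We denote by $\MMM$ the uncentered maximal operator on $\RR$, which is bounded on $L^2$. We often use
$$|f(u+v)-f(u)|\leq C(|u|^4+|v|^4)|v|.$$
The Cauchy--Schwarz and Hardy inequalities give, for $g\in L^2(\RR)$ and $s\in\RR$,
\begin{equation}\label{hardy}
\int_0^\infty\rho^{-3}\Big(\int_{s-2\rho}^{s+2\rho}|g|\Big)^4d\rho\leq C\|g\|_{L^2}^4 .
\end{equation}
In particular $\int_0^\infty\rho|\varphi(\rho)|^4d\rho\leq C\|\varphi\|^4$.

An expansion \eqref{seq} along one sequence determines $\vec v$. Indeed, the bubbles tend weakly to $0$ if $T_+<\infty$. If $T_+=\infty$, they do so after we apply the free flow for the time $-t_n$.

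We use one classical fact of topology:
\begin{itemize}
\item[(T)] a compact connected component of a locally compact metric space has a basis of compact open neighborhoods.
\end{itemize}

\subsection{Radial stationary solutions}
The function $U_a$ solves
\begin{equation}\label{Ua}
\partial_r(rU_a)=a-\int_0^r\rho f(U_a(\rho))\,d\rho .
\end{equation}
Its Kelvin transform $Z_a(r)=r^{-1}U_a(1/r)$ solves the stationary equation for large $r$. By \cite[Corollaries 3.6 and 3.7]{DR}, each $Q\in\ZZZ$ and its Kelvin transform are regular at the origin. Hence $Q=U_{Q(0)}=Z_{\theta(Q)}$, where $Q(0)\neq0$ and $\theta(Q)=\lim_{r\to\infty}rQ(r)\neq0$. Since $\|Q\|^2=\int Q\cdot f(Q)\leq C\|Q\|^6$, there is $c_0>0$ such that $\|Q\|\geq c_0$ on $\ZZZ$.

Let $\PPP\subset\RR^{2m}$ be the open set of pairs $p=(a,\theta)$ of nonzero vectors such that $U_a$ is defined on $[0,2]$ and $Z_\theta$ on $[1,\infty)$. Fix a smooth $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
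$$\Psi_p=\chi U_a+(1-\chi)Z_\theta,\qquad \phi_p=r\Psi_p,\qquad b(p)=(U_a-Z_\theta,\,U_a'-Z_\theta')(1).$$
For $r\geq2$ we have $\phi_p'(r)=-r^{-2}U_\theta'(1/r)$. Moreover $U_\theta'(\rho)$ and $\partial_\theta U'_\theta(\rho)$ are $O(\rho)$ as $\rho\to0$. On $[1,2]$, the $C^1$ norm of $U_a-Z_\theta$ is $O(|b(p)|)$ by Gronwall's lemma. Thus on each compact subset of $\PPP$ there is $A\geq1$ such that
\begin{equation}\label{Psi}
\begin{gathered}
(1+r)|\Psi_p|+(1+r)^3\big(|\phi_p'|+r|\phi_p''|+|\partial_p\phi_p'|\big)\leq A,\\
r|\triangle\Psi_p+f(\Psi_p)|\leq A|b(p)|\indic_{[1,2]}(r).
\end{gathered}
\end{equation}
In particular $p\mapsto\Psi_p$ is continuous from $\PPP$ to $\Hb$.

\begin{lem}\label{L:homeo}
The map $p\mapsto\Psi_p$ is a homeomorphism from $\{b=0\}$ onto $\ZZZ$.
\end{lem}
\begin{proof}
It is a continuous bijection, with inverse $Q\mapsto(Q(0),\theta(Q))$. The Kelvin transform is an isometry of $\Hb$, so it suffices to show that $Q_n\to Q$ in $\ZZZ$ implies $Q_n(0)\to Q(0)$.

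Fix a small $\delta$. There is $\rho>0$ such that $r^{1/2}|Q_n|\leq\delta$ on $(0,\rho]$ for large $n$. Let $M_n=\sup_{r\leq\rho}r^{1/4}|Q_n|$. The formula $Q_n'=-r^{-2}\int_0^r\sigma^2f(Q_n)d\sigma$ gives $|Q_n'|\leq C\delta^4M_nr^{-5/4}$, hence $M_n\leq2\rho^{1/4}|Q_n(\rho)|$. So $M_n$ is bounded, and the same formula gives $|Q_n'|\leq Cr^{-1/4}$ on $(0,\rho]$. The $Q_n$ are therefore equicontinuous at $0$, and they converge pointwise for $r>0$.
\end{proof}

From now on we identify $\ZZZ$ with $\{b=0\}$. The space $\Sigma$ is locally compact and $\sigma$-compact. The projection $\pi:\ZZZ\to\Sigma$ given by $\pi(Q)=Q_{(|Q(0)|^2)}$ is continuous and scale invariant.

\subsection{Comparison of two sums of bubbles}
\begin{lem}\label{L:compare}
Let $Q_{j,n}\to Q_j$ in $\Sigma$ for $1\leq j\leq J$, and let $Q_i'\in\Sigma$ for $1\leq i\leq J'$. Let $\lambda_{1,n}\leq\dots\leq\lambda_{J,n}$ and $\lambda'_{1,n}\ll\dots\ll\lambda'_{J',n}$. Assume
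$$\limsup_{n\to\infty}\Big\|\sum_j(Q_{j,n})_{(\lambda_{j,n})}-\sum_i(Q'_i)_{(\lambda'_{i,n})}\Big\|\leq\delta<c_0 .$$
Then $J'\leq J$. If $J'=J$, then after extraction $\lambda_{j,n}/\lambda'_{j,n}\to c_j\in(0,\infty)$ and $\|Q_j'-(Q_j)_{(c_j)}\|\leq\delta$. If in addition $\delta=0$, then $c_j=1$ and $Q_j'=Q_j$.
\end{lem}
\begin{proof}
After extraction, $\lambda_{j,n}/\lambda'_{i,n}\to c_{ij}\in[0,\infty]$. The sets $I_i=\{j:0<c_{ij}<\infty\}$ are pairwise disjoint. Taking weak limits at the scale $\lambda'_{i,n}$, we get $\|Q_i'-\sum_{j\in I_i}(Q_j)_{(c_{ij})}\|\leq\delta$. Hence no $I_i$ is empty, and $J'\leq J$. If $J'=J$, the ordering of the scales forces $I_i=\{i\}$. The last claim follows from the normalization at the origin.
\end{proof}

\section{Continuous in time resolution}\label{S:suff}

Theorem \ref{T:main}(a) is the case $\Sigma'=\Sigma$ of the following statement.

\begin{prop}\label{P:suff}
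Let $u$ be admissible. Let $\Sigma'$ be a closed subset of $\Sigma$ that contains the profiles of all the expansions \eqref{seq} of $u$. If the components of $\Sigma'$ are compact, then $u$ resolves, and the limit points of each $Q_j(t)$ form a continuum.
\end{prop}

\begin{proof}
\emph{Step 1. A minimal expansion.} Among all the expansions \eqref{seq} of $u$, choose one for which $J$ is minimal. By (T), its $j$-th profile has a compact open neighborhood $K_j$ in $\Sigma'$.

There is $\delta_0\in(0,c_0)$ such that each $Q'\in\Sigma'$ within $\delta_0$ of a rescaled element of $K_j$ belongs to $K_j$. Otherwise, the compactness of $K_j$ and the continuity of $\pi$ would give a sequence in $\Sigma'\setminus K_j$ converging to a point of $K_j$.

\Step{Step 2. The solution is trapped.} Let
$$d(t)=\inf\Big\{\Big\|(\vec u-\vec v)(t)-\sum_{j=1}^J\big((Q_j)_{(\lambda_j)},0\big)\Big\|_{\HH}:\ Q_j\in K_j,\ 0<\lambda_1\leq\dots\leq\lambda_J\Big\}.$$
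This function is continuous, and $\liminf_{t\to T_+}d(t)=0$. Suppose that it does not tend to $0$. Then $d(t_n)=\delta$ for some $\delta\in(0,\delta_0]$ and some $t_n\to T_+$. The sequence $\vec u(t_n)$ is bounded, so a subsequence has an expansion \eqref{seq}, with profiles $Q_1',\dots,Q_{J'}'$. By minimality $J'\geq J$. Apply Lemma \ref{L:compare} to this expansion and to almost minimizers of $d(t_n)$. We obtain $J'=J$ and, by Step 1, $Q_j'\in K_j$ for all $j$. Then $d(t_n)\to0$, a contradiction.

\Step{Step 3. Choice of the parameters.} Since $d(t)\to0$, the solution is bounded, and \eqref{res} holds for some $Q_j(t)\in K_j$ and some ordered $\lambda_j(t)$. For any such choice, Theorem \ref{T:DR}, the minimality of $J$ and Lemma \ref{L:compare} with $\delta=0$ give $\lambda_1\ll\dots\ll\lambda_J\ll\ell$.

Choose $\tau_n\uparrow T_+$ such that the oscillation of $\vec u-\vec v$ on $[\tau_n,\tau_{n+1}]$ tends to $0$. By Lemma \ref{L:compare},
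$$\lambda_j(\tau_{n+1})/\lambda_j(\tau_n)\to1,\qquad\|Q_j(\tau_{n+1})-Q_j(\tau_n)\|\to0 .$$
So we may redefine $\lambda_j$ to be affine, and $Q_j$ to be constant, on each $[\tau_n,\tau_{n+1})$. In a compact metric space, a sequence whose steps tend to $0$ has a connected limit set. This proves the proposition.

If $\Sigma'$ is locally path connected, we can instead join $Q_j(\tau_n)$ to $Q_j(\tau_{n+1})$ by paths in $K_j$ whose diameters tend to $0$. This makes $Q_j$ continuous.
\end{proof}

\section{Solutions close to a slowly moving state}\label{S:side}

Let $I=[0,T_+)$, with $0<T_+\leq\infty$. Let $U\in C^0(I,\Hb)$ be continuous on $I\times\RR^3$. We set $\Phi=rU$ and $\EEE=r(\triangle U+f(U))$. We assume that the distributions $\partial_t\partial_r\Phi$ and $\EEE$ are functions, with
\begin{equation}\label{source}
|\partial_t\partial_r\Phi|+|\EEE|\leq\kappa(t)\Theta(t,r),
\end{equation}
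where $\Theta(t,\cdot)$ is nonincreasing and $\int_0^\infty\Theta(t,r)dr\leq1$. We extend $U$, $\partial_t\partial_r\Phi$, $\EEE$ and $\kappa$ by $0$ for $t\notin I$. Finally, let
$$\Omega(t,r)=\int_r^\infty\rho\sup_{|t'-t|\leq\rho-r}|U(t',\rho)|^4\,d\rho .$$

\begin{prop}\label{P:side}
There are $\Lambda,\eps_0>0$, depending only on $f$, with the following property. Assume that $\Omega(t,0)<\infty$ for $t\in I$, and that
$$\|e^{\Lambda\Omega(\cdot,0)}\kappa\|_{L^2(I)}\leq\eps_0 .$$
Then there are a solution $u$ of \eqref{NLW} on $I$ and a radiation term $\vec v$ such that $\vec u(t)=\vec v(t)+(U(t),0)+o(1)$ in $\HH$ as $t\to T_+$.
\end{prop}

\begin{proof}
\emph{Step 1. A first order system.} We look for $w=ru$ in the form $\Phi+h$. Let $\NNN(h)=r^{-4}(f(\Phi+h)-f(\Phi))$. The equation reads $\partial_{tt}w=\partial_{rr}h+\EEE+\NNN(h)$. For $q_\pm=\partial_tw\pm\partial_rh$, it becomes
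$$(\partial_r\mp\partial_t)q_\pm=G_\pm,\qquad G_\pm=\partial_t\partial_r\Phi\mp(\EEE+\NNN(h)).$$
We solve this system on the whole half-plane $\{r>0\}$, with zero data at $r=0$:
\begin{equation}\label{fix}
q_\pm(s\mp r,r)=\int_0^rG_\pm(s\mp\rho,\rho)\,d\rho,\qquad h(t,r)=\frac12\int_0^r(q_+-q_-)(t,\rho)\,d\rho .
\end{equation}

The function $\Omega$ is finite for $r>0$. For $t\notin I$, this follows by comparison with $\Omega(t_1,0)$, where $t_1\in I$ is close to an endpoint. It is nonincreasing in $r$. Along a ray $P_\rho=(s\mp\rho,\rho)$, its definition gives
\begin{equation}\label{weight}
\Omega(P_\rho)-\Omega(P_r)\geq\int_\rho^r\sigma|U(P_\sigma)|^4d\sigma,\qquad0<\rho\leq r .
\end{equation}

\Step{Step 2. Fixed point.} Let $X$ be the space of pairs $q=(q_+,q_-)$ that have a \emph{majorant}, that is, a function $g\in L^2(\RR)$ with $e^{\Lambda\Omega(t,r)}|q_\pm(t,r)|\leq g(t\pm r)$ almost everywhere. It is a Banach space, with the infimum of $\|g\|_{L^2}$ as norm. If $g$ is a majorant of $q$, then
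\begin{equation}\label{hbound}
e^{\Lambda\Omega(t,r)}|h(t,r)|\leq\frac12\int_{t-r}^{t+r}g .
\end{equation}
Hence $e^{\Lambda\Omega(P_\rho)}|h(P_\rho)|\leq\rho\MMM g(s)$. By \eqref{hardy}, we also have $\int_0^\infty\rho^{-3}|h(P_\rho)|^4d\rho\leq C\|q\|_X^4$.

Let $q,\tilde q\in X$, and let now $g$ be a majorant of $q-\tilde q$. These bounds and \eqref{weight} give
\begin{align*}
e^{\Lambda\Omega(P_r)}&\int_0^r|\NNN(h)-\NNN(\tilde h)|(P_\rho)\,d\rho\\
&\leq C\MMM g(s)\int_0^r\Big(\rho|U|^4+\frac{|h|^4+|\tilde h|^4}{\rho^3}\Big)(P_\rho)\,e^{-\Lambda(\Omega(P_\rho)-\Omega(P_r))}d\rho\\
&\leq C\big(\Lambda^{-1}+\|q\|_X^4+\|\tilde q\|_X^4\big)\MMM g(s).
\end{align*}

For the source term, let $\tilde\kappa=e^{\Lambda\Omega(\cdot,0)}\kappa$. Since $\Omega(P_r)\leq\Omega(P_\rho)\leq\Omega(s\mp\rho,0)$,
$$e^{\Lambda\Omega(P_r)}\int_0^r(|\partial_t\partial_r\Phi|+|\EEE|)(P_\rho)\,d\rho\leq S_\pm(s):=\int_0^\infty\tilde\kappa(s\mp\rho)\Theta(s\mp\rho,\rho)\,d\rho .$$
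For $\zeta\geq0$, the monotonicity of $\Theta$ yields
$$\int S_\pm\zeta\,ds=\int\tilde\kappa(t)\int_0^\infty\Theta(t,\rho)\zeta(t\pm\rho)\,d\rho\,dt\leq\int\tilde\kappa\,\MMM\zeta\,dt.$$
Thus $\|S_\pm\|_{L^2}\leq C\eps_0$. We fix $\Lambda$ large, then $\eps_0$ small, and solve \eqref{fix} by contraction in a small ball of $X$. The same estimates show that $s\mapsto\int_0^\infty|G_\pm(s\mp\rho,\rho)|d\rho$ belongs to $L^2$.

\Step{Step 3. Back to the wave equation.} Let $\hat q_\pm(s,r)=q_\pm(s\mp r,r)$. For almost every $s$, this function is continuous in $r\in[0,\infty]$ and vanishes at $r=0$. It is bounded by a fixed $L^2$ function of $s$. By dominated convergence, $t\mapsto q_\pm(t,\cdot)$ is continuous from $\RR$ to $L^2(0,\infty)$, and $\|q_\pm(\cdot,r)\|_{L^2(\RR)}\to0$ as $r\to0$.

Let $z=(q_++q_-)/2$ and $w=\Phi+h$. For $t$ in the interior of $I$, we have in the sense of distributions
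$$\partial_rz=\partial_t\partial_rw,\qquad\partial_tz=\partial_{rr}w+r^{-4}f(w).$$
Both $z$ and $w$ tend to $0$ in $L^2_{loc}(dt)$ as $r\to0$, so $z=\partial_tw$. Hence $u=w/r$ satisfies $\vec u\in C^0(I,\HH)$ and solves the equation for $x\neq0$. It also solves it across $x=0$, because a point of $\RR^3$ has zero capacity. By \eqref{hbound}, $|h|/r$ is bounded by a finite energy free wave, so $u\in L^5_{loc}L^{10}$ by Strichartz estimates. Thus $u$ solves \eqref{NLW}.

Finally, $\vec u-(U,0)=(h/r,z/r)$. If $T_+<\infty$, this converges in $\HH$ as $t\to T_+$. If $T_+=\infty$, dominated convergence shows that $q_+(t,r)$ and $q_-(t,r)-\hat q_-(t-r,\infty)$ tend to $0$ in $L^2(dr)$ as $t\to\infty$. The conclusion then holds with the free wave $v=\frac1{2r}\int_{t+r}^{t-r}\hat q_-(s,\infty)ds$.
\end{proof}

We now compute the relevant quantities for a modulated state.

\begin{lem}\label{L:mod}
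Let $p:I\to\PPP$ and $\mu:I\to(0,\infty)$ be locally absolutely continuous. Let $\lambda=\mu^2$ and $U(t)=(\Psi_{p(t)})_{(\lambda(t))}$. If \eqref{Psi} holds at $p(t)$ with the constant $A$, then $|U|\leq A\mu/(\lambda+r)$, and \eqref{source} holds with
$$\kappa=CA\big(|\mu'|+\mu|p'|+\mu^{-1}|b(p)|\big),\qquad\Theta=\lambda^{-1}(1+r/\lambda)^{-3}.$$
Moreover, if $\|\mu'\|_{L^2(I)}\leq1/4$, then for all $t\in I$
\begin{equation}\label{scale}
\int_0^\infty\rho\sup_{t'\in I,\ |t'-t|\leq\rho}\Big(\frac{\mu(t')}{\lambda(t')+\rho}\Big)^4d\rho\leq C .
\end{equation}
\end{lem}
\begin{proof}
With $\xi=r/\lambda$, we have $\partial_r\Phi=\mu^{-1}\phi_p'(\xi)$ and $\EEE=\mu^{-3}\xi(\triangle\Psi_p+f(\Psi_p))(\xi)$. The first claims follow from \eqref{Psi}.

If $\rho\leq\lambda(t)$ in \eqref{scale}, then $|\mu(t')-\mu(t)|\leq\mu(t)/4$, so the integrand is at most $C\rho\lambda(t)^{-2}$. If $\rho\geq\lambda(t)$, it is at most $\rho^{-3}\big(\mu(t)+\int_{I\cap[t-\rho,t+\rho]}|\mu'|\big)^4$, and we use \eqref{hardy}.
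\end{proof}

\begin{rem}
Take $p$ constant, equal to some $Q\in\ZZZ$, and start at a late time. We obtain a solution $\vec v(t)+(Q_{(\lambda(t))},0)+o(1)$ for every positive $\lambda$ with $(\sqrt\lambda)'\in L^2$ near $T_+$. For the scalar equation, solutions with particular rates, and with finer information than we obtain, were constructed in \cite{KST,DK,Pi}.
\end{rem}

\section{Solutions that do not resolve}\label{S:nec}

\subsection{Paths of small action}
\begin{lem}\label{L:sard}
Assume \eqref{R}. Let $\CCC\subset\Sigma$ be connected, and let $O\subset\PPP$ be a connected open set containing $\CCC$. For $x,y\in\CCC$ and $\eps>0$, there is a Lipschitz path $\gamma:[0,T]\to O$ from $x$ to $y$ such that
$$\int_0^T\big(|\gamma'|^2+|b(\gamma)|^2\big)dt\leq\eps .$$
\end{lem}

\begin{proof}
For $p\in O$, let $\varphi(p)$ be the infimum of $\int|b(\gamma)||\gamma'|$ over all polygonal paths in $O$ from $x$ to $p$. We will show that $\varphi(\Sigma\cap O)$ has measure zero.

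This is enough. Since $\varphi$ is continuous, $\varphi(\CCC)$ is an interval containing $0$, so $\varphi(y)=0$. Take a path from $x$ to $y$ with $\int|b(\gamma)||\gamma'|\leq\eps/4$, and travel along it at the speed $|b|+\eta$. Its action is at most $2\int(|b(\gamma)|+\eta)|\gamma'|$, which is at most $\eps$ for small $\eta>0$.

\Step{Step 1. Reduction to $m-1$ variables.} We claim that $\Sigma\cap O$ is covered by countably many sets $\iota(\{\beta=0\})$, where $\iota:B\to O$ and $\beta:B\to\RR^N$ are $C^k$ maps on an open set $B\subset\RR^{m-1}$, and $|b\circ\iota|\leq C|\beta|$. Some care is needed because $f$ may not be $C^k$ at $0$.

Let $Q\in\Sigma\cap O$. Its zeros $r_1<\dots<r_n$ are simple and finite in number, and there may be none. Fix $0<s_0<r_1<s_1<\dots<r_n<s_n$. For $y_i=(\rho_i,\nu_i)$ close to $(r_i,r_iQ'(r_i))$, let $Y_i$ be the stationary solution on $[s_{i-1},s_i]$ with $Y_i(\rho_i)=0$ and $\rho_iY_i'(\rho_i)=\nu_i$. Let $Y_0=U_a$ on $[0,s_0]$ and $Y_{n+1}=Z_\theta$ on $[s_n,\infty)$. Define $\beta(a,y_1,\dots,y_n,\theta)$ as the list of the jumps of $(Y,Y')$ at $s_0,\dots,s_n$.

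The map $\beta$ is $C^k$ near the point corresponding to $Q$. The contributions of $Y_0$ and $Y_{n+1}$ are $C^k$ because these solutions do not vanish. For $Y_i$, let $\sigma=s-\rho_i$ with $s\in\{s_{i-1},s_i\}$, and write $(rY_i)(\rho_i+\sigma\xi)=\xi\omega(\xi)$ for $0\leq\xi\leq1$. Then $\omega$ does not vanish, and by homogeneity
$$\omega(\xi)=\sigma\nu_i-\sigma^2\int_0^\xi\Big(1-\frac\eta\xi\Big)\frac{\eta^5f(\omega(\eta))}{(\rho_i+\sigma\eta)^4}\,d\eta .$$
Apply the implicit function theorem in $C^0([0,1])$ to this Volterra equation. It shows that $\omega$, and hence $(Y_i,Y_i')(s)$, is a $C^k$ function of $y_i$.

The maps $y_i\mapsto(Y_i,Y_i')(s_{i-1})$ and $\theta\mapsto(Z_\theta,Z_\theta')(s_n)$ are immersions. This follows from uniqueness for the linearized equation and from $\nu_i\neq0$. Looking at the jumps one after another, we see that the differential of $\beta$ in $(y,\theta)$ is injective. So the zeros of $\beta$ with $|a|=1$ lie locally on a $C^k$ graph $(y(a),\theta(a))$ over $\Sb^{m-1}$. We restrict $\beta$ to this graph and set $\iota(a)=(a,\theta(a))$. Lipschitz dependence on the Cauchy data gives $|b\circ\iota|\leq C|\beta|$.

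An element of $\Sigma$ close to $Q$ can only vanish near the $r_i$, and at most once near each. If it has $n$ zeros, it therefore belongs to $\iota(\{\beta=0\})$. The claim follows from the Lindel\"of property, applied for each $n$.

\Step{Step 2. Morse's decomposition \cite{Mo}.} Let $\beta$ be a $C^j$ map on an open set $B\subset\RR^d$. Then $\{\beta=0\}$ is a countable union of sets $\psi(S)$, where $\psi:D\to B$ is $C^1$ on a closed ball $D$ of dimension at most $d$, $S\subset D$, and
$$|\beta(\psi(\xi'))|=o(|\xi'-\xi|^j)\quad\text{uniformly for }\xi\in S,\ \xi'\in D.$$
We recall the proof, which is an induction on $d+j$. The cases $d=0$ and $j=0$ are clear. The zeros where $d\beta\neq0$ lie in countably many $C^j$ hypersurfaces, on which we use the case $(d-1,j)$. For the other zeros, we apply the case $(d,j-1)$ to $(\beta,d\beta)$ and integrate along the segment $[\xi,\xi']$.

\Step{Step 3. Conclusion.} Apply Step 2 with $d=m-1$ and $j=k$ to the maps of Step 1. Integrating $|b|$ along the image of $[\xi,\xi']$, we see that $\tilde\varphi=\varphi\circ\iota\circ\psi$ satisfies $|\tilde\varphi(\xi')-\tilde\varphi(\xi)|=o(|\xi'-\xi|^{k+1})$ uniformly on $S$. Cover $S$ by $O(\delta^{-(m-1)})$ cubes of side $\delta$. The outer measure of $\tilde\varphi(S)$ is then $o(\delta^{k+2-m})$ as $\delta\to0$. It is zero because $k\geq m-2$.
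\end{proof}

\subsection{Proof of Theorem \ref{T:real}}
\emph{Step 1. The approximate solution.} Fix $Q_*\in\CCC_1$. Let $O_n$ be a connected, open, relatively compact neighborhood of $\CCC_n$ in $\PPP$ on which $\operatorname{dist}_{\Hb}(\Psi_p,\CCC_n)<1/n$. Let $A_n$ be a nondecreasing sequence such that \eqref{Psi} holds on $\overline{O_n}$ with $A=A_n$. With $C_*$ large and $c$ small, we set
$$\Omega_n=C_*\sum_{i\leq n}A_i^4,\qquad\eps_n=c\,2^{-n}A_n^{-1}e^{-\Lambda\Omega_n}.$$
By Lemma \ref{L:sard}, there is a loop $\gamma_n:[0,T_n]\to O_n$ based at $Q_*$, with action at most $\eps_n^2$, that passes through a finite $1/n$-dense subset of $\CCC_n$.

Given $1=\mu_0\geq\mu_1\geq\dots>0$, we define $(p(t),\mu(t))$ by successive stages. Stage $n\geq1$ has three phases:
\begin{enumerate}
\item[(i)] $p=Q_*$, and $\mu$ goes affinely from $\mu_{n-1}$ to $\mu_n$ in the time $\mu_{n-1}^2\eps_n^{-2}$;
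\item[(ii)] $p=Q_*$ and $\mu=\mu_n$ for the time $D_n=2^nA_n^2\mu_n^2$;
\item[(iii)] $\mu=\mu_n$, and $p$ follows $\gamma_n(\cdot/\mu_n^2)$ for the time $T_n\mu_n^2$.
\end{enumerate}
Let $T_+$ be the total duration. It is infinite if $\mu_n\equiv1$, and finite if $\mu_n$ tends to $0$ fast enough. We consider these two choices, and let $U$ be as in Lemma \ref{L:mod}. Note that $\|\mu'\|_{L^2}^2\leq\sum\eps_n^2\leq1/16$.

\Step{Step 2. Estimates.} Let $t$ belong to stage $n$. By \eqref{scale}, all the phases (i) and (ii) together contribute at most $CA_1^4$ to $\Omega(t,0)$. Phase (iii) of stage $i$ contributes at most $A_i^4$. If $i>n$, it only matters for $\rho\geq D_i$, so it contributes at most $A_i^4\mu_i^4D_i^{-2}=4^{-i}$. Hence $\Omega(t,0)\leq\Omega_n$.

By Lemma \ref{L:mod}, the $L^2$ norm of $\kappa$ on stage $n$ is at most $CA_n\eps_n$. Thus $\|e^{\Lambda\Omega(\cdot,0)}\kappa\|_{L^2}\leq Cc\leq\eps_0$, and Proposition \ref{P:side} gives a solution $u$.

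\Step{Step 3. Conclusion.} During stage $n$, let $Q(t)$ be a point of $\CCC_n$ nearest to $\Psi_{p(t)}$. Then $u$ has the required expansion, and $Q(t)$ has the required limit points. In the global case $\lambda\equiv1$. In the other case $\mu(t)\leq\ell(t)^{1/2}\|\mu'\|_{L^2(t,T_+)}$, so $\lambda\ll\ell$. In that case $T_+$ is the maximal time of existence, since $\vec u(t)$ has no strong limit as $t\to T_+$. \qed

\subsection{Proof of Theorem \ref{T:main}(b)}
Let $\CCC$ be a noncompact component of $\Sigma$, and let $Q_*\in\CCC$. Take increasing compact neighborhoods $L_n$ of $Q_*$ in $\CCC$ whose interiors cover $\CCC$. The component $\CCC_n$ of $Q_*$ in $L_n$ meets the boundary of $L_n$. Otherwise (T) would give a nonempty compact open subset of $\CCC$. Hence $\bigcup_n\CCC_n$ is not relatively compact in $\Sigma$.

Let $u$ be either solution given by Theorem \ref{T:real}. It is admissible, because $Q(t)\to Q_*$ along some sequence of times. Along another sequence $t_n\to T_+$, $Q(t_n)$ has no convergent subsequence.

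Suppose that $u$ resolves. The radiation terms of the two expansions agree. Lemma \ref{L:compare}, applied along the first sequence, gives $J=1$. So a rescaling of $Q(t_n)$ is within $o(1)$ of $Q_1(t_n)\in K$. By the compactness of $K$ and the continuity of $\pi$, $Q(t_n)$ has a convergent subsequence. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{T:matrix}}
\emph{Step 1. Stationary solutions.} Diagonalizing $a$, we find that $U_a=a(1+a^4r^2/3)^{-1/2}$. So $\ZZZ$ consists of the functions $\pm W_{(\alpha)}P$ and $\pm W_{(\alpha)}P\pm W_{(\beta)}(\mathrm{Id}-P)$, where $P$ is a rank one orthogonal projection. Their energies are $E(W)$ and $2E(W)$.

\Step{Step 2. Construction.} Let $P(\vartheta)$ be the projection on the line spanned by $(\cos\vartheta,\sin\vartheta)$, and let $P_1=P(\pi/2)$. We take
$$U(t)=W_{(\lambda(t))}P(\vartheta(t))+WP_1,\qquad\lambda=\mu^2\leq1 .$$
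Let $\eps_n=c2^{-n}$. Stage $n$ starts from $\mu=1$ and $\vartheta=(n-1)\pi$, and consists of three affine motions. First $\mu$ decreases to $\eps_n^2$ in the time $\eps_n^{-2}$. Next $\vartheta$ increases by $\pi$ in the time $\eps_n^2$. Finally $\mu$ returns to $1$ in the time $\eps_n^{-2}$.

If $\vartheta\in\pi\mathbb Z$, then $\EEE=0$. In all cases
$$|\EEE|\leq Cr\big(W_{(\lambda)}^4W+W_{(\lambda)}W^4\big)\leq C\Theta,\qquad\Theta=\lambda^{-1}(1+r/\lambda)^{-3}+(1+r)^{-3}.$$
So \eqref{source} holds with $\kappa=C(|\mu'|+\mu|\vartheta'|+\indic_{\vartheta\notin\pi\mathbb Z})$. The integral of $\kappa^2$ over stage $n$ is at most $C\eps_n^2$. By \eqref{scale}, $\Omega(t,0)\leq C$. Proposition \ref{P:side} thus applies for small $c$. We let $t_n$ be the beginning of stage $n$, and $t_n'$ the middle of its rotation.

\Step{Step 3. There is no expansion with a fixed $J$.} Consider the matrix $M(\varphi)=\|W\|^{-2}\int(\partial_r\varphi)^2dx$. For $Q\in\ZZZ$, $M(Q)$ is a nonzero orthogonal projection. An expansion as in the statement would give $M(U(t))=\sum_jM(Q_j(t))+o(1)$.

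We have $M(U(t_n'))\to2P_1$. Comparing operator norms gives $J\geq2$, and comparing traces gives $J\leq2$. Since $M(U(t_n))=\mathrm{Id}$, both $Q_j(t_n)$ have rank one for large $n$. Their scales separate, so every weak limit of their sum has rank at most one. But this sum converges to $W\,\mathrm{Id}$, a contradiction. \qed

\section{Approximation by a single stationary solution}\label{S:one}

\subsection{Proof of Theorem \ref{T:one}}
In this proof the constants may depend on the bound on $\vec u$ in $\HH$. Let $w=ru$ and $N=rf(u)$, so that $\partial_{tt}w-\partial_{rr}w=N$.

\Step{Step 1. Choice of the times.} The radiation has vanishing energy in $\{r<\ell(t)/2\}$. Hence, by Theorem \ref{T:DR},
$$\int_{\ell(t)/24}^{\ell(t)/2}(|\partial_tw|+|\partial_rw|)^2dr\longrightarrow0\quad\text{as }t\to T_+ .$$
Let $L=2^n$ if $T_+=\infty$, and $L=2^{-n}$ otherwise. By Fubini's theorem there is $R\in[L/8,L/4]$ such that
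$$g(s)=(|\partial_tw|+|\partial_rw|)(s,R)\,\indic_{\{L/2\leq\ell(s)\leq3L\}}$$
satisfies $\|g\|_{L^2}\leq\eps_n$, where $0<\eps_n\to0$.

Let $\nu(t)=\MMM g(t-R)+\MMM g(t+R)$. Among the times with $L\leq\ell(t)<2L$, we keep in $\TTT$ those for which $\nu(t)^2\leq\eps_n/L$. By the maximal inequality, the other times have measure $O(\eps_nL)$. We also remove a null set, so that $u(t)\in L^{10}$ and the identity \eqref{char} below holds at $s=t$ for almost every $r$. We now fix $t\in\TTT$, and write $\nu=\nu(t)$.

\Step{Step 2. The solution is almost constant in time.} Integrate the equation along characteristics from the line $r=R$. For almost every $(s,r)$ with $|s-t|\leq r\leq R$,
\begin{multline}\label{char}
(\partial_tw\pm\partial_rw)(s,r)=(\partial_tw\pm\partial_rw)(s\mp(R-r),R)\\
\pm\int_r^RN(s\mp(\rho-r),\rho)\,d\rho .
\end{multline}
Let $D(r)=\sup_{|s-t|\leq r}|u(s,r)-u(t,r)|$, which is continuous on $(0,R]$. In \eqref{char} we have $|s\mp(\rho-r)-t|\leq\rho$. Comparing the integrand with $N(t,\rho)$, we obtain
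\begin{multline}\label{key}
|\partial_tw(s,r)|+\Big|\partial_rw(s,r)-\int_r^RN(t,\rho)d\rho\Big|\\
\leq Cg(s-R+r)+Cg(s+R-r)+C\int_r^R\rho\big(|u(t,\rho)|^4+D^4\big)D\,d\rho .
\end{multline}
Since $D(r)\leq r^{-1}\int_{t-r}^{t+r}|\partial_tw(s,r)|ds$, it follows that
$$D(r)\leq C\nu+C\int_r^R\rho\big(|u(t,\rho)|^4+D^4\big)D\,d\rho .$$
By \eqref{hardy}, $\int_0^\infty\rho|u(t,\rho)|^4d\rho\leq C$. As long as $\int_r^R\rho D^4\leq1$, Gronwall's lemma gives $D(r)\leq C\nu$, and then $\int_r^R\rho D^4\leq C\nu^4R^2\leq C\eps_n^2$. By continuity, $D\leq C\nu$ on all of $(0,R]$ for large $n$. So the last integral in \eqref{key} is at most $C\nu$.

\Step{Step 3. Comparison with $U_a$.} As $u(t)\in L^{10}$, the vector $a=\int_0^RN(t,\rho)d\rho$ is well defined. By \eqref{key} with $s=t$,
$$\partial_rw(t,r)=a-\int_0^r\rho f(u(t,\rho))d\rho+\eta(r),$$
where $|\eta(r)|\leq C\big(g(t-R+r)+g(t+R-r)+\nu\big)$. In particular $\int_0^r|\eta|\leq C\nu r$, and $u(t)$ is bounded on $(0,R]$. Let $y=u(t)-U_a$. Subtracting \eqref{Ua}, we get
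$$|\partial_r(ry)|\leq|\eta(r)|+C\int_0^r\rho\big(|u(t,\rho)|^4+|y|^4\big)|y|\,d\rho .$$
After integration, $|y(r)|$ satisfies the same bound with $C\nu$ in place of $|\eta(r)|$. The continuity argument of Step 2, started at $r=0$, shows that $U_a$ exists on $[0,R]$ and that $|y|\leq C\nu$ there. Therefore
$$\|y\|_{[R]}\leq C\|g\|_{L^2}+C\nu R^{1/2}\leq C\eps_n^{1/2}.$$
Since $R\geq\ell(t)/16$, the proof is complete. \qed

\subsection{An orthogonality condition}
Assume \eqref{A1}. For a regular stationary solution $U\not\equiv0$, we set $s=\log r$ and
$$V=r^{1/2}U,\qquad\alpha=-r^{3/2}U',\qquad\beta=r^{1/2}(rU)'.$$
Then $V=\alpha+\beta$, and
\begin{equation}\label{ab}
\frac{d\alpha}{ds}=-\frac\alpha2+f(V),\qquad\frac{d\beta}{ds}=\frac\beta2-f(V),\qquad\alpha\cdot\beta=2F(V).
\end{equation}
The last identity holds because $\alpha\cdot\beta-2F(V)$ is constant and tends to $0$ as $s\to-\infty$. It implies that $V$ never vanishes, and that $|\alpha|^2+|\beta|^2=|V|^2-4F(V)$.

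We also recall that $F(Q(0))>0$ and $F(\theta(Q))>0$ for $Q\in\ZZZ$ \cite[Proposition 3.13]{DR}. Indeed, $\frac12|Q'|^2+F(Q)$ decreases to $0$, and the same is true for the Kelvin transform of $Q$.

\begin{lem}\label{L:neck}
Assume \eqref{A1}. Let $J\geq2$, $Q_j\in\Sigma$ and $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll R_n\leq\infty$. If $\|U_{a_n}-\sum_j(Q_j)_{(\lambda_{j,n})}\|_{[R_n]}\to0$ for some $a_n\in\RR^m$, then $\theta(Q_1)\cdot Q_2(0)=0$.
\end{lem}
\begin{proof}
We use \eqref{ab} for $U_{a_n}$ on $[s_-,s_+]=[\log\lambda_{1,n}+S,\log\lambda_{2,n}-S]$. Here $o(1)$ refers to the limit $n\to\infty$ followed by $S\to\infty$. On this interval $V=o(1)$ uniformly, so $|\alpha|+|\beta|=o(1)$.

By the differential equation, $U_{a_n}$ rescaled by $\lambda_{j,n}$ converges to $Q_j$ in $C^1_{loc}(0,\infty)$. Hence at $s_-$ we have $|\beta|<|\alpha|$ and $\alpha/|\alpha|=\theta(Q_1)/|\theta(Q_1)|+o(1)$. At $s_+$ we have $|\alpha|<|\beta|$ and $\beta/|\beta|=Q_2(0)+o(1)$.

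By \eqref{ab}, $|\beta|^2-|\alpha|^2$ is increasing, so it has a unique zero $s_0$. On $[s_-,s_0]$ we have $d\alpha/ds=-\alpha/2+O(|\alpha|^5)$. Thus $|\alpha|$ decays exponentially, and $\alpha/|\alpha|$ changes by $O(\int|\alpha|^4)=o(1)$. In the same way, $\beta/|\beta|$ changes by $o(1)$ on $[s_0,s_+]$. At $s_0$ we have $|\alpha\cdot\beta|=2|F(V)|=o(|\alpha||\beta|)$, and the lemma follows.
\end{proof}

\subsection{Proof of Corollary \ref{C:one}}
(i) Here $U_a=a(1+|a|^4r^2/3)^{-1/2}$. So $\Sigma=\{\omega W:|\omega|=1\}$ is compact, and $u$ resolves. Since $\|U_a\|\leq\|W\|$ for all $a$, Theorem \ref{T:one} gives $J\|W\|^2\leq\|W\|^2$.

(ii) We first check that $u$ is bounded. For $T_+=\infty$ this is \cite[Proposition 1.3]{DR}, and the same argument works if $T_+<\infty$. Indeed, $\|Q\|^2=6\int F(Q)=3E(Q)$ on $\ZZZ$. So along any expansion \eqref{seq}, the decoupling of the energy gives
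$$\|\vec u(t_n)-\vec v\|_{\HH}^2\longrightarrow3\big(E(\vec u)-E(\vec v)\big).$$
This limit does not depend on the sequence, and boundedness follows from the intermediate value theorem. Thus all the profiles of $u$ lie in $\Sigma'=\{Q\in\Sigma:\|Q\|\leq M\}$ for some $M$.

Next, $\Sigma'$ is compact. Let $(Q_n)_n$ be a sequence in $\Sigma'$. We use the profile decomposition of \cite{Ge}, as in the proof of \cite[Lemma 7.2]{DR}. After extraction, $Q_n$ is a finite sum of elements of $\ZZZ$ at separated scales, plus a remainder tending to $0$ in $L^6$. The identity $\|Q\|^2=6\int F(Q)$ and the Pythagorean expansion show that the remainder tends to $0$ in $\Hb$, and that the sum is not empty. The vectors $\theta(Q)$ and $\tilde Q(0)$, for $Q,\tilde Q\in\ZZZ$, lie in $\{F>0\}$ and so are never orthogonal. By Lemma \ref{L:neck}, the sum has exactly one term. Since $\pi$ is continuous, $Q_n$ converges.

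By Proposition \ref{P:suff}, $u$ resolves. If $J\geq2$, Theorem \ref{T:one} along a sequence of times in $\TTT$ contradicts Lemma \ref{L:neck}. \qed

\section{Two examples}\label{S:ex}

\subsection{Proof of Theorem \ref{T:main}(c)}
Whitney \cite{Wh} constructed, for each $d\geq2$, a $C^{d-1}$ function on $\RR^d$ which is not constant on an arc of critical points. Take $d=m-1$. Subtract a constant so that the function takes both signs on the arc, cut it off away from the arc, and transport it to a cap of $\Sb^{m-1}$ of angular diameter less than $\pi/2$. This gives $G\in C^{m-2}(\Sb^{m-1})$, supported in the cap.

For $m\geq5$, the potential $F(u)=\frac16|u|^6G(u/|u|)$ satisfies \eqref{A1}. By Corollary \ref{C:one}(ii), all admissible solutions resolve.

If $\omega$ is a critical point of $G$ with $G(\omega)>0$, then $U_\omega=\omega W(G(\omega)^{1/2}\,\cdot)$ belongs to $\Sigma$, and $\|U_\omega\|^2=G(\omega)^{-1/2}\|W\|^2$. Choose a half-open subarc on which $G$ is positive and tends to $0$. It gives an unbounded connected subset of $\Sigma$, so \eqref{C} fails. \qed

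\subsection{The profiles need not be continuous}\label{sub:cont}
Let $X_0\subset\RR^3$ be the closure of $\{(x,\sin(1/x),1):0<|x|\leq1\}$. It is a continuum in which no path component is dense. Let $X=\{\sigma y:0\leq\sigma\leq1,\ y\in X_0\}$. Take a smooth $\psi\geq0$ with zero set $X$. Take also a smooth, radial, nonincreasing $\zeta\geq0$, equal to $1$ on $X$ and positive exactly on a ball $B$. Define
$$G(y)=\zeta(y)\exp\Big(-\int_0^1\psi(\sigma y)\frac{d\sigma}\sigma\Big).$$
Then $G$ is smooth, $G\leq1$, and $G=1$ on $X$. Moreover $y\cdot\nabla G\leq0$, with strict inequality on $B\setminus X$. For $u=(u_0,\bar u)\in\RR\times\RR^3$, let $F(u)=\frac16|u|^6G(\bar u/u_0)$ if $u_0>0$, and $F(u)=0$ otherwise.

Let $Q\in\ZZZ$. Both $Q(0)$ and $\theta(Q)$ lie in the convex cone $\{F>0\}$. Outside the closure of this cone $f=0$, and $Q(r)$ moves along a straight line. By convexity, $Q$ never leaves the closed cone. It does not vanish, by \eqref{ab}, so $Q_0>0$. The bounded function $y=\bar Q/Q_0$ satisfies
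$$\operatorname{div}(Q_0^2\nabla y)=-\tfrac16|Q|^6\big(\nabla G(y)+(y\cdot\nabla G(y))\,y\big).$$
Multiplying by $y$ and integrating, we get
$$\int Q_0^2|\nabla y|^2=\frac16\int|Q|^6(1+|y|^2)\,y\cdot\nabla G(y)\leq0 .$$
So $y$ is a constant, and it belongs to $X$. Therefore
$$\Sigma=\big\{(1+|y|^2)^{-1/2}(1,y)\,W:\ y\in X\big\}.$$
All these solutions have the same energy, and \eqref{A1}, (A2) and (A3) hold.

Identify $\Sigma$ with $X$, and apply Theorem \ref{T:real} with $\CCC_n=X_0$ for all $n$. By Lemma \ref{L:compare}, any resolution of the resulting solution has $J=1$ and $Q_1(t)-Q(t)\to0$. If $Q_1$ were continuous, its projection $y(t)/y_3(t)$ would be, for late times, a path in $X_0$ accumulating at every point of $X_0$. No such path exists.

\begin{thebibliography}{99}

\bibitem{CHS1} X.~Chen, J.~Holmer and S.~Shen, \emph{A counterexample to fixed-profile soliton resolution for the three-dimensional quintic wave equation}, arXiv:2611.17291.

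\bibitem{CHS2} X.~Chen, J.~Holmer and S.~Shen, \emph{Conformal soliton resolution for the 3D energy-critical wave equation: elliptic and geometric equivalences}, arXiv:2612.11685.

\bibitem{DK} R.~Donninger and J.~Krieger, \emph{Nonscattering solutions and blowup at infinity for the critical wave equation}, Math. Ann. 357 (2013), 89--163.

\bibitem{DKM} T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013), 75--144.

\bibitem{DR} T.~Duyckaerts and T.~Roy, \emph{Classification of radial solutions of energy-critical wave systems}, arXiv:2505.11931.

\bibitem{EM} M.~Engelstein and D.~Mendelson, \emph{Non-uniqueness of bubbling for wave maps}, arXiv:2005.14128.

\bibitem{FFR} A.~Fathi, A.~Figalli and L.~Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.

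\bibitem{Ge} P.~G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{KST} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Slow blow-up solutions for the $H^1(\RR^3)$ critical focusing semilinear wave equation}, Duke Math. J. 147 (2009), 1--53.

\bibitem{Mo} A.~P.~Morse, \emph{The behavior of a function on its critical set}, Ann. of Math. 40 (1939), 62--70.

\bibitem{Pi} M.~Pillai, \emph{Global, non-scattering solutions to the quintic, focusing semilinear wave equation on $\RR^{1+3}$}, preprint.

\bibitem{Sh} R.~Shen, \emph{Nonexistence of multi-bubble radial solutions to the 3D energy critical wave equation}, preprint.

\bibitem{Wh} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\end{thebibliography}

\end{document}
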